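# Global Arnold diffusion and chaotic scattering of atoms off a crystal surface with corrugated Morse potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the three-dimensional scattering of an atom off a crystal surface, described by a Morse potential with a doubly periodic corrugation. We prove that, in each of the seventeen crystallographic symmetry classes, a generic corrugation produces global Arnold diffusion at every positive energy: an atom bouncing along the surface can follow any prescribed sequence of directions. The corrugation may be analytic and need not be small. Every positive energy level also carries positive topological entropy and oscillatory motions. The proof is variational and uses no estimate of the splitting of separatrices.

## 1. Introduction

### 1.1. The three-dimensional scattering problem. Main statement

Beams of noble gas atoms are a standard probe of crystal surfaces. An atom arriving at a grazing angle may be captured by the attractive part of the potential and bounce many times before it leaves. Numerical studies show that this makes the scattering chaotic [GBM97, GBJ19]. Borondo, Fontich and Martín [BFM24] obtained a rigorous result for an atom confined to a vertical plane. They proved that a horseshoe and oscillatory motions exist if the energy is large enough and a certain Stokes constant does not vanish.

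A crystal surface is periodic in two directions, and a real atom has three degrees of freedom. This raises a question with no planar counterpart: how far can repeated bounces turn the direction in which the atom travels? Over a flat surface the horizontal velocity is conserved, so the question is one of Arnold diffusion. We answer it for generic corrugations of any size and at all positive energies.

Let $q=(x,z)\in\mathbb R^2\times\mathbb R$ be the position of the atom. We identify $\mathbb R^2$ with the horizontal vectors and write $\hat z$ for the vertical unit vector. In suitable units the Hamiltonian is

$$H=\tfrac12|p|^2+U(q),\qquad U(x,z)=g(x)e^{-2z}-2e^{-z}.\tag{1.1}$$

The corrugation $g=1+V$ is positive, so the surface repels at short distances. Since $U$ is bounded below, the speed is bounded on each energy level and the flow is complete.

We fix a plane crystallographic group $G$, with translation lattice $\Gamma$. A *mirror* is the axis of a reflection in $G$. Let $\mathcal B$ be any Banach space of real $G$-invariant functions that embeds continuously in $C^2$ and contains the invariant trigonometric polynomials. Examples are $C^r$ with $2\le r<\infty$, and the bounded analytic functions on a complex strip. Put $\mathcal B_+=\{g\in\mathcal B: g>0\}$.

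We call a subset of $\mathcal B_+$ *negligible* if it is covered by countably many closed sets $E\subset\mathcal B_+$ with the following property: there is a three-dimensional space $F$ of invariant trigonometric polynomials such that $E\cap(g+F)$ has zero Lebesgue measure for every $g\in\mathcal B$. The complement of a negligible set is residual, and it is prevalent in the sense of [HSY92].

For $h>0$ we write

$$k=\sqrt{2h},\qquad \mathbb S_h=\{v\in\mathbb R^3:|v|=k\},\qquad \mathbb E_h=\mathbb S_h\cap\mathbb R^2,\qquad z_0=\log(2\max g).$$

As $t\to\infty$, or as $t\to-\infty$, a motion is called

- *hyperbolic* if $z\to\infty$ and $\dot z$ has a nonzero limit;
- *parabolic* if $z\to\infty$ and $\dot z\to0$;
- *bounded* if $\limsup z<\infty$;
- *oscillatory* if $\liminf z<\limsup z=\infty$.

Our main result is the following.

**Theorem 1.1.** *There is a negligible set $\mathcal N$ such that, for every $g\in\mathcal B_+\setminus\mathcal N$ and every $h>0$, the following statements hold on the level $\{H=h\}$.*

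1. *For every $\varepsilon>0$ and every sequence $(w_i)_{i\in\mathbb Z}$ in $\mathbb E_h$, there are a solution of bounded height and increasing times $s_i$ such that $|\dot q(s_i)-w_i|<\varepsilon$ and $z(s_i)>1/\varepsilon$ for all $i$.*
2. *There is an open set $W\subset\mathbb S_h$, containing every horizontal velocity not parallel to a mirror, with the following property. For any $v^\pm\in W$ with $v_z^-\le0\le v_z^+$, infinitely many solutions, distinct modulo translations, satisfy $\dot q(t)\to v^\pm$ as $t\to\pm\infty$.*
3. *All sixteen combinations of hyperbolic, parabolic, bounded and oscillatory motion in the past and in the future occur.*
4. *The flow on $\{H=h\}/\Gamma$ has a compact invariant set of positive topological entropy.*

*If $G$ contains no reflection, then the following also holds.*

5. *There are $N,D,\delta>0$ such that every polygonal line with vertices $m_j\in\Gamma$, $j\in\mathbb Z$, sides longer than $N$ and turning angles less than $\delta$ is shadowed by a solution. That is, there are increasing times $t_j$ with $|q(t_j)-m_j|\le D$, and $z(t)\ge z_0$ whenever $|t-t_j|\ge D$ for all $j$.*

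Statement (1) is global diffusion along the whole circle of directions. Statement (2) says that an atom at grazing incidence can leave in any grazing direction, including backwards, with the possible exception of directions close to a mirror.

The method also applies to explicit corrugations.

**Theorem 1.2.** *Statements (1)–(5) hold, with $W\supset\mathbb E_h$, in the following two cases, whatever the symmetry of $g$.*

1. *$g=1+\epsilon V$, where $V\in C^2$ has nonnegative Fourier coefficients and its frequencies span $\mathbb R^2$. Here $0<h\le h_1$, with $h_1$ arbitrary, and $0<\epsilon<\epsilon_1(V,h_1)$.*
2. *$g\in C^2$ is positive and attains its maximum at finitely many points modulo $\Gamma$, and $0<h<h_0(g)$.*

The first case includes the usual rectangular and hexagonal models. These are $V=\cos(\xi_1\cdot x)+\cos(\xi_2\cdot x)$, with or without the term $\cos((\xi_1+\xi_2)\cdot x)$.

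**Remark 1.3.** The set $\mathcal N$ does not depend on the energy. Some exceptional set is necessary. If $g$ depends on a single linear coordinate, one component of the velocity is conserved and (1) fails. The corrugations of [BFM24] are of this kind, so we do not decide whether their Stokes constant vanishes. We also do not prove that our invariant sets are hyperbolic, and we do not estimate the diffusion time.

### 1.2. Diffusion without estimates of the splitting

For each $K\in\mathbb E_h$, the system has an invariant two-torus at $z=\infty$ with velocity $K$. These tori are parabolic. The classical route to diffusion [Arn64] is to show that their invariant manifolds intersect transversally. For parabolic infinity in the three-body problem, this has been done in perturbative regimes by Delshams, Kaloshin, de la Rosa and Seara [DKRS19] and by Guardia, Paradela and Seara [GPS23]. In our problem there is no small parameter at moderate energies. At high energies the splitting is exponentially small already in the planar case [BFM24].

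Variational methods do not need a formula for the splitting [Mat93, Bes96, CY04]. Paradela and Terracini [PT22] used a renormalized action and a minimax argument to extend Moser's picture [Mos73] to almost every angular momentum in the restricted isosceles three-body problem. Their system has one and a half degrees of freedom, so there is no diffusion.

A bounce does not minimize the action. However, vertical translations rescale the two terms of the Morse potential, and maximizing over them leaves a functional that does have minimizers, for every $K$. This is an instance of Nehari's method [Neh61]. We call the minimizers ground states.

We then show that, for generic $g$, ground states are isolated for all $K\neq0$ simultaneously, apart from those lying over mirrors. The dimension count adapts an idea of Mañé [Man96] and of Bernard and Contreras [BC08]. The difficulty here is that we may perturb only $g$, which does not depend on $z$. We overcome it by showing that a curved horizontal projection determines the whole trajectory.

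Finally, we join ground states by long flights, in the spirit of the multibump constructions of [CZR91, Ser92]. Mirror directions are crossed by bounces that are free to slide along the mirror.

### 1.3. Structure of the paper

Section 2 introduces the ground states and states their compactness and generic finiteness. Section 3 states a shadowing theorem and deduces Theorem 1.1. Compactness is proved in Section 4 and finiteness in Section 5. Section 6 proves Theorem 1.2. The proof of the shadowing theorem is in Appendix A.

The letter $C$ denotes constants that may change from line to line.

## 2. Variational formulation of the scattering problem and homoclinic orbits

### 2.1. Dynamics far from the surface

The equations of motion are

$$\ddot x=-e^{-2z}\nabla g(x),\qquad \ddot z=2g(x)e^{-2z}-2e^{-z}.$$

In the region $z\ge z_0$ we have

$$ge^{-2z}\le\tfrac12e^{-z},\qquad 0<-U\le2e^{-z},\qquad \ddot z\le-e^{-z},\qquad|\ddot q|\le Ce^{-z}.\tag{2.1}$$

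**Lemma 2.1.** *Let $q$ be a solution with $z\ge z_0$ on an interval $(a,b)$, and let $d(t)=\min\{t-a,b-t\}$.*

1. *We have $e^{-z(t)}\le C(1+d(t))^{-2}$, where $C$ depends only on $z_0$.*
2. *If $b=\infty$, then $\dot q$ has a limit as $t\to\infty$. The same holds as $t\to-\infty$ if $a=-\infty$.*
3. *If $q$ has energy $h>0$ and $\ell=b-a$ is finite and large, then*
$$\dot q(t)=k\,\frac{q(b)-q(a)}{|q(b)-q(a)|}+O\Big(\frac1{1+d(t)}+\frac{\log\ell}{\ell}\Big),$$
*with constants depending only on $g$ and $h$.*

*Proof.* By reversibility we may assume $\dot z(t)\ge0$. By (2.1), on $(a,t)$ we have $\dot z>0$ and $\frac12\dot z^2-e^{-z}$ is nonincreasing. Hence $\dot z^2\ge2(e^{-z}-e^{-z(t)})$ there, and

$$t-a\le\int_{-\infty}^{z(t)}\frac{d\zeta}{\sqrt{2(e^{-\zeta}-e^{-z(t)})}}=\frac{\pi}{\sqrt2}\,e^{z(t)/2}.$$

Together with $z\ge z_0$, this proves (1). Therefore $|\ddot q|\le C(1+d)^{-2}$, which gives (2).

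Let $t_*$ be the midpoint of $(a,b)$. Then $|\dot q(t)-\dot q(t_*)|\le C(1+d(t))^{-1}$, so $q(b)-q(a)=\ell\dot q(t_*)+O(\log\ell)$. Conservation of energy gives $|\dot q(t_*)|=k+O(\ell^{-2})$, and (3) follows. ∎

### 2.2. Ground states

For $K\in\mathbb R^2$ and a locally absolutely continuous path $q:\mathbb R\to\mathbb R^3$, we set

$$T(q)=\frac12\int|\dot q-K|^2\,dt,\qquad P(q)=\int e^{-z}\,dt,\qquad Q(q)=\int g(x)e^{-2z}\,dt.$$

Let $X_K$ be the set of paths with $T+P<\infty$. For such a path, $e^{-z/2}$ belongs to $L^2$ and its derivative belongs to $L^1$. Hence $z\to\infty$ at both ends. By the Cauchy–Schwarz inequality,

$$e^{-z(t)}\le\tfrac12T(q)\,\min\Big\{\int_{-\infty}^te^{-z},\ \int_t^\infty e^{-z}\Big\}.\tag{2.2}$$

In particular $Q$ is finite.

The action in the frame moving with velocity $K$ is $T+2P-Q$. A vertical translation multiplies $P$ by some $\lambda>0$ and $Q$ by $\lambda^2$. The maximum of the action over vertical translations is therefore

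$$J=T+\frac{P^2}{Q},$$

and it is attained when $P=Q$. We will use several times that

$$Q\ge P\ \Longrightarrow\ J\le T+P,\quad\text{with equality only if }P=Q.\tag{2.3}$$

Put $c(K,g)=\inf_{X_K}J$. The functional $J$ is invariant under vertical translations, time translations and $\Gamma$. Each path in $X_K$ has exactly one time translate that is *centred*, meaning that

$$\int\arctan(t)\,e^{-z(t)}\,dt=0.$$

A *ground state* is a centred minimizer of $J$ with $P=Q$. We denote the set of ground states by $\mathcal M(K,g)$ and give it the topology of locally uniform convergence.

**Proposition 2.2.** *Let $g,g_n$ be positive $\Gamma$-periodic $C^2$ functions.*

1. *The set $\mathcal M(K,g)$ is nonempty. Its elements are solutions of energy $|K|^2/2$, with $\dot q\to K$ as $t\to\pm\infty$ and $\min z\le\log\max g$.*
2. *Suppose that $K_n\to K$, $g_n\to g$ uniformly, and $q_n\in\mathcal M(K_n,g_n)$. After translations by elements of $\Gamma$, a subsequence converges locally uniformly to some $q\in\mathcal M(K,g)$. Along it, $e^{-z_n}\to e^{-z}$ in $L^1$ and in $L^\infty$.*

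Thus ground states are homoclinic to the torus at infinity with velocity $K$, and $\mathcal M(K,g)/\Gamma$ is compact.

### 2.3. Isolation of the homoclinic orbits

A path *lies over* a line if $x(t)$ belongs to that line for all $t$. We say that $K$ is

- *pinned* if $\mathcal M(K,g)$ has a nonempty compact open subset;
- *sliding* if it is not pinned and every element of $\mathcal M(K,g)$ lies over a mirror.

A nonzero sliding velocity is parallel to a mirror, so $\mathbb E_h$ contains only finitely many.

**Theorem 2.3.** *There is a negligible set $\mathcal N$ such that, for every $g\in\mathcal B_+\setminus\mathcal N$ and every $K\ne0$, only finitely many ground states modulo $\Gamma$ do not lie over a mirror. In particular, every $K\neq0$ is pinned or sliding.*

The last assertion follows from the first. The ground states lying over mirrors form a closed set, so any other ground state is an isolated point of $\mathcal M(K,g)$.

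## 3. Chaotic dynamics

### 3.1. A shadowing theorem

Fix $g$ and $h>0$. Suppose that a number $\delta(K)\in(0,k)$ has been assigned to each pinned or sliding $K\in\mathbb E_h$. We introduce two kinds of *gates*.

- A *pinned gate* is a pinned $K\in\mathbb E_h$. It allows all pairs $(v^-,v^+)$ in $\mathbb S_h$ with $|v^\pm-K|<\delta(K)$ and $v_z^-\le0\le v^+_z$.
- A *sliding gate* is a sliding $K\in\mathbb E_h$ together with one pair $(v^-,v^+)$ in $\mathbb E_h$. The two velocities must be symmetric about the direction of $K$ and satisfy $0<|v^\pm-K|<\delta(K)$. The gate allows only this pair.

An *itinerary* consists of sites $m_j\in\Gamma$ and gates, indexed by a finite or infinite interval of $\mathbb Z$. For consecutive indices we put

$$n_j=m_{j+1}-m_j,\qquad v_j=k\,n_j/|n_j|.$$

If there is a first index $j$, the itinerary also specifies an incoming velocity $v_{j-1}$. If there is a last index $j$, it specifies an outgoing velocity $v_j$. We require that the $j$-th gate allow $(v_{j-1},v_j)$, that no two consecutive gates be sliding, and that the first and last gates, when they exist, be pinned.

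**Theorem 3.1.** *The numbers $\delta(K)$ can be chosen so that the following holds. For each finite family of gates there are $N,D>0$ such that every itinerary with gates in this family and all $|n_j|\ge N$ is followed by a solution of energy $h$. This means that there are increasing times $t_j$ with these properties.*

1. *We have $z(t)\ge z_0$ whenever $|t-t_j|\ge D$ for all $j$. For each $j$, $z(t)<z_0$ at some time with $|t-t_j|\le D$.*
2. *If the $j$-th gate is pinned, then $|q(t_j)-m_j|\le D$. For all consecutive indices,*
$$\big|t_{j+1}-t_j-|n_j|/k\big|+\big|q(t_{j+1})-q(t_j)-n_j\big|\le D|n_j|^{1/2}.$$
3. *If the itinerary has an incoming or outgoing velocity, then $\dot q$ converges to it as $t\to-\infty$ or $t\to\infty$, respectively.*

The proof is in Appendix A. By Lemma 2.1, at the midpoint of $[t_j,t_{j+1}]$ we have

$$\dot q=v_j+O(|n_j|^{-1/2}),\qquad z\ge2\log|n_j|-C.\tag{3.1}$$

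Since the speed is bounded, we also have $z\le C|n_j|$ on this interval.

### 3.2. Symbolic dynamics. Proof of Theorem 1.1

Theorem 1.1 follows from Theorem 2.3 and the next proposition.

**Proposition 3.2.** *If every $K\in\mathbb E_h$ is pinned or sliding, then statements (1)–(4) of Theorem 1.1 hold at energy $h$. If every $K\in\mathbb E_h$ is pinned, then $W\supset\mathbb E_h$ and (5) holds as well.*

*Proof.* Call a horizontal velocity *rational* if it is parallel to a vector of $\Gamma$. Rational velocities are dense in $\mathbb E_h$, and the linear part of a reflection in $G$ preserves them.

Around each sliding $K$, remove from $\mathbb E_h$ a short open arc whose endpoints are rational and symmetric about $K$. The endpoints, taken in either order, define two sliding gates. The remaining set $\Theta$ is compact and consists of pinned velocities. Hence there are $\delta_0>0$ and finitely many pinned gates such that any pair in $\Theta$ at distance less than $\delta_0$ is allowed by one of them. If there are no sliding velocities, this and Theorem 3.1 prove (5).

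In general, any two rational velocities in $\Theta$ are joined by a finite sequence of rational velocities in which consecutive pairs are allowed. By repeating velocities, we can ensure that each sliding gate is preceded and followed by a pinned gate.

*Statement (1).* Take the removed arcs short enough, and choose a finite $\varepsilon/2$-dense subset of $\mathbb E_h$ consisting of rational velocities in $\Theta$. Join each pair of them as above. Only finitely many velocities occur, and we represent each by one long lattice vector. Concatenating these sequences gives an itinerary that approximates the $w_i$ in order and has bounded $|n_j|$. Now apply Theorem 3.1 and (3.1).

*Statement (2).* Let $W$ be the union of the sets $\{v\in\mathbb S_h:|v-K|<\delta(K)\}$ over all pinned $K\in\mathbb E_h$. Given $v^\pm\in W$, choose corresponding pinned $K^\pm$ and add them to the family of gates. Take the arcs so short that $K^\pm$ are interior to $\Theta$. Joining rational velocities close to $K^-$ and $K^+$ gives a finite itinerary from $v^-$ to $v^+$. By lengthening the $n_j$, we make the time between the first and last visits to $\{z<z_0\}$ arbitrarily large. This gives infinitely many solutions.

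*Statement (3).* Use one pinned gate, and take all $n_j$ to be positive multiples of one lattice vector. An outgoing velocity with $v_z>0$ gives a hyperbolic future, and one with $v_z=0$ gives a parabolic future. An infinite sequence $n_j$ gives a bounded future if it is bounded and an oscillatory future if it is not. The past can be chosen independently in the same way.

*Statement (4).* Choose independent lattice vectors whose directions are close enough to one pinned $K$, and multiply them by a large integer $l$ to obtain $n,n'$. Every sequence in $\{n,n'\}^{\mathbb Z}$ is then an itinerary, which we normalize by $m_0=0$ and $t_0=0$. The corresponding solutions have uniformly bounded height, so they lie in a compact invariant subset of $\{H=h\}/\Gamma$. By Lemma 2.1, each horizontal projection stays within $O(\log l)$ of its polygonal line.

Consider two sequences that agree for negative indices and first differ at an index $j\in[0,r)$. The vertex $m_{j+1}$ of one polygonal line is at distance at least $l/C$ from the whole of the other. The two projections therefore start within $2D$ of each other and are at distance at least $l/(2C)$ at some time in $[0,Crl]$. For large $l$, their difference cannot stay close to a single lattice vector. So they are separated in $\mathbb R^2/\Gamma$ by a fixed distance at some time in that interval. This gives $2^r$ separated orbit segments of length $Crl$. ∎

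## 4. Existence and compactness of ground states

*Proof of Proposition 2.2.* Write $c_n=c(K_n,g_n)$ and $c=c(K,g)$. If $q\in X_K$, then $q+(K_n-K)t$ belongs to $X_{K_n}$ and has the same $T$ and $P$. Its value of $Q$, computed with $g_n$, tends to $Q(q)$ by dominated convergence. Hence $\limsup c_n\le c$.

Consider any paths $q_n\in X_{K_n}$ whose values $T_n,P_n,Q_n$ satisfy

$$P_n=Q_n,\qquad T_n+P_n-c_n\to0.$$

The equality $P_n=Q_n$ implies $\min z_n\le\log\max g_n$. By (2.2), $\min z_n$ is also bounded below. Translate in time so that the minimum is attained at $t=0$, and by $\Gamma$ so that $x_n(0)$ is bounded. A subsequence converges locally uniformly, and weakly in $H^1_{\rm loc}$, to some $q\in X_K$.

We claim that $Q(q)\ge P(q)$. Otherwise, write $P(q)-Q(q)=4\beta>0$. We can choose $s$ such that, for all large $n$,

$$\int_{-s}^s\big(e^{-z_n}-g_ne^{-2z_n}\big)>3\beta,\qquad e^{-z_n(\pm s)/2}<\beta/2.$$

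Since $P_n=Q_n$, on one of the two complementary half-lines the contribution to $Q_n$ exceeds the contribution to $P_n$ by more than $3\beta/2$. Suppose that it is $[s,\infty)$. Keep $q_n$ there, and continue it to $t<s$ by

$$\dot x=K_n,\qquad e^{z(t)/2}=e^{z_n(s)/2}+s-t.$$

The new part contributes $2e^{-z_n(s)/2}<\beta$ to $T$ and $e^{-z_n(s)/2}<\beta/2$ to $P$. The resulting path has $Q>P$. The discarded interval $[-s,s]$ contributed more than $3\beta$ to $P_n$. By (2.3),

$$c_n\le T_n+P_n-3\beta+\tfrac32\beta,$$

which is a contradiction.

By the claim, (2.3) and lower semicontinuity,

$$c\le J(q)\le T(q)+P(q)\le\liminf(T_n+P_n)\le\limsup(T_n+P_n)\le c.$$

Thus $q$ is a minimizer with $P=Q$, and $P_n\to P(q)$. Scheffé's lemma gives $e^{-z_n}\to e^{-z}$ in $L^1$, and (2.2) then gives uniform convergence. The time shifts that centre the $q_n$ converge to the shift that centres $q$. This proves (2). Applied to a minimizing sequence for fixed $(K,g)$, the same argument proves existence.

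Finally, when $P=Q$ the first variation of $J$ equals that of $T+2P-Q$, so ground states are solutions. By Lemma 2.1, $\dot q$ has limits at both ends. They equal $K$ because $T<\infty$, and so the energy is $|K|^2/2$. ∎

## 5. Generic finiteness of the ground states

For a ground state $q$ and a bounded Borel function $f$ on $\mathbb R^2$, define

$$\mu_q(f)=\int f(x(t))\,e^{-2z(t)}\,dt.$$

This is the variation of $Q$ when $f$ is added to $g$. For continuous periodic $f$, it is continuous under the convergence in Proposition 2.2(2). We fix a countable basis of the invariant trigonometric polynomials.

### 5.1. Curved projections

A ground state is *curved* if $\dot x\wedge\nabla g(x)$ does not vanish identically. Two ground states are *equivalent* if $\tilde q(t)=\sigma q(\pm t+s)$ for some $\sigma\in G$ and $s\in\mathbb R$. Centring forces $s=0$, so each equivalence class is finite modulo $\Gamma$.

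**Lemma 5.1.** *Let $q,\tilde q$ be solutions with the same energy $h>0$. Suppose that $\dot x\wedge\nabla g(x)\ne0$ on a compact interval $I$ and that $x(I)\cap\tilde x(\mathbb R)$ is uncountable. Then $\tilde q(t)=q(\pm t+s)$ for some $s$.*

*Proof.* The times at which $\dot{\tilde x}=0$ and $\nabla g(\tilde x)\ne0$ are isolated, because $\ddot{\tilde x}\neq0$ there. Hence there are uncountably many pairs $(t,\tilde t)\in I\times\mathbb R$ with $x(t)=\tilde x(\tilde t)$ and $\dot{\tilde x}(\tilde t)\ne0$. One of these pairs is an accumulation point of the others. At the corresponding point, the two regular $C^3$ curves have contact of third order. After reversing time in $\tilde q$ if necessary, they also have the same orientation.

We show that the 3-jet of the oriented curve determines the point in phase space. Let $s$ denote arclength along the projection, $\tau$ and $\nu$ its unit tangent and normal, and $\kappa$ its curvature. Put $w=e^{-2z}/|\dot x|^2$. The equation for $\ddot x$ gives

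$$\kappa=-w\,\partial_\nu g,\qquad \frac{d\log w}{ds}=-2\frac{dz}{ds}+2w\,\partial_\tau g.$$

Since $\partial_\nu g\ne0$, the 3-jet determines $w$ and $dw/ds$, and hence $dz/ds$. Multiplying the energy equation by $e^{2z}$ gives

$$he^{2z}+2e^z=g+\frac{1+(dz/ds)^2}{2w}.$$

The left side is strictly increasing in $z$. So $z$ is determined, and then so are $|\dot x|$ and $\dot z$. Uniqueness of solutions finishes the proof. ∎

**Lemma 5.2.** *Let $K\ne0$, and let $q_1,\dots,q_r\in\mathcal M(K,g)$ be curved and pairwise inequivalent. Then $\mu_{q_1},\dots,\mu_{q_r}$ are linearly independent as functionals on the invariant trigonometric polynomials.*

*Proof.* Suppose that $\sum a_i\mu_{q_i}$ vanishes on these polynomials. Its projection to $\mathbb R^2/\Gamma$, averaged over $G/\Gamma$, is then the zero measure. So it vanishes on the indicator of every $G$-invariant Borel set.

Fix $i$, and let $B$ be the complement of $\bigcup_{j\ne i}G\,x_j(\mathbb R)$. Then $\mu_{q_j}(1_B)=0$ for $j\neq i$. Choose a compact interval on which $\dot x_i\wedge\nabla g\ne0$. By Lemma 5.1, $x_i(t)\in B$ for all but countably many $t$ in this interval. Hence $\mu_{q_i}(1_B)>0$, and $a_i=0$. ∎

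### 5.2. Straight projections

**Lemma 5.3.** *For $g$ outside a negligible set, every line segment along which $\nabla g$ is tangent to the segment is contained in a mirror.*

*Proof.* Parametrize lines by $(\alpha,\beta)\in\mathbb R^2$, and their points by $y=\beta\nu_\alpha+s\tau_\alpha$. Here $\tau_\alpha$ is the unit vector of angle $\alpha$ and $\nu_\alpha$ is its normal.

Take a segment that is not contained in a mirror. Since $G$ is discrete, the segment contains three points $y_1,y_2,y_3$ with rational parameters $s_i$, trivial stabilizers and distinct $G$-orbits. The gradients of an invariant smooth function at these points can be prescribed arbitrarily. By $C^1$ approximation, there are basis elements $f_1,f_2,f_3$ for which the matrix

$$B(\alpha,\beta)=\big(\nu_\alpha\cdot\nabla f_a(y_i)\big)_{i,a}$$

is invertible. It remains invertible on a compact rectangle with rational vertices containing $(\alpha,\beta)$.

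There are countably many choices of the rectangle, the $s_i$ and the $f_a$. For each choice, let $E$ be the set of $g$ such that $\nu_\alpha\cdot\nabla g(y_i)=0$ for $i=1,2,3$ at some point of the rectangle. The set $E$ is closed. If $g+\sum\lambda_af_a\in E$, then

$$\lambda=-B(\alpha,\beta)^{-1}\big(\nu_\alpha\cdot\nabla g(y_i)\big)_i$$

for some $(\alpha,\beta)$ in the rectangle. These $\lambda$ lie in the image of a $C^1$ map of two variables, which has measure zero in $\mathbb R^3$. ∎

### 5.3. Counting ground states

**Lemma 5.4.** *For $g$ outside a negligible set, there is no $K$ for which four elements of $\mathcal M(K,g)$ have linearly independent functionals $\mu_q$ on the invariant trigonometric polynomials.*

*Proof.* If four such ground states exist, there is a triple $\mathbf f=(f_1,f_2,f_3)$ of basis elements such that the four points $\mu_{q_i}(\mathbf f)\in\mathbb R^3$ span a tetrahedron of positive volume. For $l\in\mathbb N$, let $E(\mathbf f,l)$ be the set of $g$ for which this happens with $|K|\le l$ and volume at least $1/l$. By Proposition 2.2, this set is closed.

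Fix $g\in\mathcal B$ and put $g_\lambda=g+\lambda\cdot\mathbf f$, for those $\lambda$ with $g_\lambda>0$. Write $c(K,\lambda)=c(K,g_\lambda)$. We must show that $\{\lambda:g_\lambda\in E(\mathbf f,l)\}$ has measure zero.

Let $(K,\lambda)$ range over a compact set. By Proposition 2.2 and Lemma 2.1, all the corresponding ground states satisfy $P\ge1/C$ and $e^{-z(t)}\le C(1+t^2)^{-1}$. Take $q\in\mathcal M(K,g_\lambda)$, and use $q+(K'-K)t$ as a test path for nearby parameters $(K',\lambda')$. Its values of $T$ and $P$ are unchanged. Since $\int|t|e^{-2z}\le C$, its value of $Q$ is

$$P+\mu_q(\mathbf f)\cdot\Delta+O(|K'-K|),\qquad\Delta=\lambda'-\lambda.$$

Therefore

$$c(K',\lambda')\le c(K,\lambda)-\mu_q(\mathbf f)\cdot\Delta+C|\Delta|^2+C|K'-K|.$$

Adding the same inequality for $q'\in\mathcal M(K',g_{\lambda'})$, with the roles exchanged, we obtain

$$\big(\mu_q(\mathbf f)-\mu_{q'}(\mathbf f)\big)\cdot\Delta\le C|\Delta|^2+C|K'-K|.\tag{5.1}$$

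Let $Y$ be the set of tuples $(K,\lambda,y_1,\dots,y_4)$ in which the $y_i$ are affinely independent and $y_i=\mu_{q_i}(\mathbf f)$ for some $q_i\in\mathcal M(K,g_\lambda)$. At a given point of $Y$ there is $b>0$ such that

$$\max_{i,j}\,(y_i-y_j)\cdot\Delta\ge b|\Delta|\qquad\text{for all }\Delta\in\mathbb R^3.$$

For any two points of $Y$ close enough to the given one, (5.1) then yields $|\lambda'-\lambda|\le C|K'-K|$. Countably many such neighbourhoods cover $Y$. Hence the projection of $Y$ to the $\lambda$-space is a countable union of Lipschitz images of subsets of $\mathbb R^2$, and it has measure zero. ∎

*Proof of Theorem 2.3.* Let $\mathcal N$ be the union of the negligible sets in Lemmas 5.3 and 5.4. Take $g\notin\mathcal N$ and $K\ne0$. By Lemmas 5.2 and 5.4, there are at most three equivalence classes of curved ground states.

Suppose that a ground state is not curved. For large $t$ we have $\dot x\ne0$ and $\dot x\wedge\ddot x=0$. So its projection eventually moves on a line along which $\nabla g$ is tangent. By Lemma 5.3, this line is a mirror. Motion in the vertical plane over a mirror is invariant by symmetry, so the whole ground state lies over the mirror. ∎

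## 6. Explicit corrugations

**Lemma 6.1.** *Let $K_n\to K$ and $g_n\to g$ uniformly. Suppose that there is a $\Gamma$-invariant set $F\subset\mathbb R^2$, finite modulo $\Gamma$, such that every subsequential limit of ground states in $\mathcal M(K_n,g_n)$ has $x(0)\in F$. Then $K_n$ is pinned for $g_n$ when $n$ is large.*

*Proof.* Let $4r$ be smaller than the least distance between points of $F$. By Proposition 2.2, for large $n$ every ground state has $x(0)$ within $r$ of $F$. Those with $x(0)$ within $r$ of one given point of $F$ form a compact open set. This set is nonempty for at least one point of $F$. ∎

*Proof of Theorem 1.2.* By Proposition 3.2, it suffices to show that all the velocities concerned are pinned. We first note that, for constant $g$, ground states have $\dot x=K$ and zero vertical energy. So they are exactly the paths

$$x=\phi+Kt,\qquad z=\log(t^2+g/2),\qquad\phi\in\mathbb R^2.\tag{6.1}$$

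*Case (1).* Let $\epsilon_n\downarrow0$, $K_n\to K$ and $g_n=1+\epsilon_nV$. Suppose that $q_n\in\mathcal M(K_n,g_n)$ converges to the path (6.1) with $g=1$ and phase $\phi$. Then $\mu_{q_n}(V)$ converges to the Melnikov potential

$$L_K(\phi)=\int\frac{V(\phi+Kt)}{(t^2+\frac12)^2}\,dt=\sqrt2\,\pi\sum_\xi V_\xi\Big(1+\frac{|\xi\cdot K|}{\sqrt2}\Big)e^{-|\xi\cdot K|/\sqrt2}\,e^{i\xi\cdot\phi}.$$

The number $c_0=c(K,1)$ does not depend on $K$. We use $q_n$ as a test path for $g=1$, and (6.1) with an arbitrary phase $\phi'$ as a test path for $g_n$. This gives

$$c_0-\epsilon_n\mu_{q_n}(V)-C\epsilon_n^2\le c(K_n,g_n)\le c_0-\epsilon_nL_{K_n}(\phi')+C\epsilon_n^2.$$

Hence $\phi$ maximizes $L_K$. Since $V_\xi\ge0$, this means that $\xi\cdot\phi\in2\pi\mathbb Z$ whenever $V_\xi\ne0$. These frequencies span the plane, so such $\phi$ form a finite set modulo $\Gamma$. Lemma 6.1 and the compactness of $\{|K|^2\le2h_1\}$ give $\epsilon_1$.

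*Case (2).* Replacing $g$ by the constant $\max g$ decreases $J$, strictly unless $g(x(t))\equiv\max g$. Hence $\mathcal M(0,g)$ consists of the vertical paths (6.1) for this constant, with $\phi$ a maximum point of $g$. By Lemma 6.1, every small $K$ is pinned. ∎

**Remark 6.2.** Suppose that $G$ has no reflections and $g\notin\mathcal N$. Then $\mathcal M(K,g)$ is finite modulo $\Gamma$ for every $K\ne0$. By Lemma 6.1, on each compact interval of positive energies the conclusions of Theorem 1.1 hold on an open and dense subset of $\mathcal B_+$.

## Appendix A. Proof of Theorem 3.1

### A.1. Bounces and their stability

Fix a pinned or sliding $K\in\mathbb E_h$, and write $c=c(K,g)$. We choose a set $\mathcal C$ of ground states as follows.

- If $K$ is pinned, $\mathcal C$ is a nonempty compact open subset of $\mathcal M(K,g)$.
- If $K$ is sliding, $\mathcal C$ is the set of ground states over one mirror, chosen so that $\mathcal C\neq\emptyset$. We also fix a nonzero $m_*\in\Gamma$ parallel to this mirror. Then $\mathcal C$ is open and closed in $\mathcal M(K,g)$, and compact modulo translation by $m_*$.

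By Proposition 2.2, there is $S\ge1$ such that all ground states satisfy $z>z_0$ for $|t|\ge S$. Put

$$\operatorname{dist}(q,\mathcal C)=\inf_{\gamma\in\mathcal C}\ \max_{|t|\le S}|q(t)-\gamma(t)|.$$

A ground state is determined by its restriction to $[-S,S]$. So, by compactness, there is $\rho\in(0,\frac12]$ such that every ground state with $\operatorname{dist}(q,\mathcal C)\le\rho$ belongs to $\mathcal C$.

Fix a smooth function $\chi_1$ with values in $[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. For $R\ge2S$, put $\chi(t)=\chi_1(t/R)$. A *bounce* is an $H^1$ path on a compact interval $[a,b]\supset[-R-1,R+1]$ such that

$$\operatorname{dist}(q,\mathcal C)\le\rho,\qquad z(t)\ge z_0\ \text{ for }|t|\ge S,\tag{A.1}$$

and such that the two quantities

$$\Phi_1(q)=\int\big[\dot\chi\dot z+2\chi(ge^{-2z}-e^{-z})\big]\,dt,\qquad\Phi_2(q)=\int\chi(t)\arctan(t)\,e^{-z}\,dt\tag{A.2}$$

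vanish. Here $\Phi_1$ is the derivative of the action in the direction $\chi\hat z$, so it vanishes on solutions.

A bounce is *regular* if the inequalities (A.1) are strict and the map

$$(s,u)\mapsto(\Phi_1,\Phi_2)\big((q+u\chi\hat z)(\cdot+s)\big)$$

has invertible derivative at the origin.

A pair $v^\pm\in\mathbb S_h$ is *$\delta$-admissible* if $|v^\pm-K|<\delta$ and $v_z^-\le0\le v_z^+$. In the sliding case we also require $(v^--v^+)\cdot m_*=0$. Let $v(t)=v^\pm$ for $\pm t>0$. Since $|v^\pm|^2=2h$, we can define

$$\begin{aligned}A(q)&=\int_a^b\big(\tfrac12|\dot q|^2-U+h\big)\,dt+v^-\cdot q(a)-v^+\cdot q(b)\\&=\int_a^b\big(\tfrac12|\dot q-v|^2-U\big)\,dt+(v^--v^+)\cdot q(0).\end{aligned}\tag{A.3}$$

For a bounce, $T,P,Q$ denote the integrals over $[a,b]$, with $v(t)$ in place of $K$. By (A.1), the last term of (A.3) is $O(\delta)$. In the sliding case, $A$ is invariant under translation by $m_*$. Thus

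$$A=T+P+(P-Q)+O(\delta),\qquad T+P\le A+C,\tag{A.4}$$

with constants independent of $R$. The inequality uses (2.1) for $|t|\ge S$ and the lower bound on $z$ in $[-S,S]$.

**Lemma A.1.** *There are $R,\delta,\eta>0$ such that, for every $\delta$-admissible pair, the following hold.*

1. *Every bounce with $A\le c+2\eta$ is regular.*
2. *For every $Z$, there is a bounce with $A\le c+\eta$ whose two endpoints have height at least $Z$.*

*Proof.* We first show that (1) holds whenever $\eta$, $\delta$ and $1/R$ are all small enough. Take $\eta_n,\delta_n\to0$, $R_n\to\infty$, and corresponding bounces $q_n$ with $A(q_n)\le c+2\eta_n$. It suffices to find a subsequence of regular bounces.

In the sliding case, translate by multiples of $m_*$ so that $q_n(0)$ is bounded. By (A.4), a subsequence converges locally uniformly, and weakly in $H^1_{\rm loc}$, to some $q\in X_K$. Since $\|\dot\chi\|_{L^2}\to0$, the equation $\Phi_1=0$ gives

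$$2\int\chi\,(e^{-z_n}-ge^{-2z_n})=\int\dot\chi\,(\dot z_n-v_z)+v_z^--v_z^+\longrightarrow0.$$

Outside $[-S,S]$, the function $e^{-z_n}-ge^{-2z_n}$ is nonnegative. This has two consequences. Fatou's lemma gives $P(q)\le Q(q)$, and also $P(q_n)-Q(q_n)\ge o(1)$. By (A.4) and (2.3),

$$c\ge\limsup\big(T(q_n)+P(q_n)\big)\ge T(q)+P(q)\ge J(q)\ge c.$$

Hence $q$ is a minimizer with $P=Q$, and $P(q_n)\to P(q)$. It follows that $e^{-z_n}$, extended by zero, converges to $e^{-z}$ in $L^1$. The equation $\Phi_2=0$ shows that $q$ is centred. So $q$ is a ground state within $\rho$ of $\mathcal C$, and therefore $q\in\mathcal C$.

Consequently, for large $n$ the inequalities (A.1) are strict on any fixed compact time interval. Suppose that $z_n(t_n)=z_0$ with $|t_n|\to\infty$. The bound on $T(q_n)$ gives $z_n\le z_0+C$ on a unit interval adjacent to $t_n$. This contradicts the $L^1$ convergence. So (A.1) is strict everywhere.

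It remains to compute the derivatives at $(s,u)=(0,0)$. We have

$$\partial_u\Phi_1=\int\big[\dot\chi^2+\chi^2(2e^{-z_n}-4ge^{-2z_n})\big]\longrightarrow-2P(q),$$

$$\partial_s\Phi_1=-\int\big[\ddot\chi\,(\dot z_n-v_z)+2\dot\chi\,(ge^{-2z_n}-e^{-z_n})\big]\longrightarrow0,$$

$$\partial_s\Phi_2=-\int(\chi\arctan)'\,e^{-z_n}\longrightarrow-\int\frac{e^{-z}}{1+t^2}\,dt.$$

In the second line we used $\int\ddot\chi\,v_z=0$. Since $\partial_u\Phi_2$ is bounded, the determinant has a nonzero limit. This proves (1), and we now fix $\eta$.

For (2), take $\gamma\in\mathcal C$. By the intermediate value theorem, there are shifts $s_R\to0$ with $\Phi_2(\gamma(\cdot+s_R))=0$. For large $R$, the restriction of $\gamma(\cdot+s_R)$ to $[-R-1,R+1]$ is a bounce. When $v^\pm=K$, it satisfies $A\le c$.

Let $\zeta$ be the height of its right endpoint $p$. For $t'=t-R-1\ge0$, extend the bounce by

$$p+t'v^++2\log\big(1+t'e^{-\zeta/2}\big)\,\hat z.$$

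Since $v_z^+\ge0$, this extension reaches any height and adds at most $4e^{-\zeta/2}$ to $A$. Extend the left end in the same way. Choose $R$ so large that the two extensions together add at most $\eta/2$. Then choose $\delta$ so small that the central part has $A\le c+\eta/2$. ∎

We define $\delta(K)$ to be this $\delta$, decreased if necessary so that it is less than $k$. Every pair allowed by a gate at $K$ is then admissible.

### A.2. Chains of bounces

Fix a finite family of gates. For an itinerary, a subscript $j$ will refer to the objects of Section A.1 for the $j$-th gate and the pair $(v_{j-1},v_j)$. We first treat finite itineraries, indexed by $j=1,\dots,r$. No constant will depend on $r$.

Let $\epsilon$ be the smallest of the numbers $\eta/22$ over the family. Fix $Z\ge z_0$ with $24e^{-Z/2}\le\epsilon$. Call a bounce *high* if both its endpoints have height at least $Z$. Let $b_j$ be the infimum of $A_j$ over high bounces, and call

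$$E_j=A_j-b_j$$

the *excess*. The excess of a high bounce is nonnegative. By Lemma A.1, a high bounce with $E_j\le\eta_j$ is regular. By (A.4), it also satisfies $T+P\le C$.

We need two operations.

*Trimming.* Cut such a bounce at the first time $t\ge R_j+1$ at which $z\ge Z$, or in the same way on the left. The result is a high bounce, and its excess has not increased. The time spent below height $Z$ is at most $Ce^Z$. So, for a pinned gate, a trimmed end lies within a distance $D_1$ of the origin, where $D_1\ge Z$ depends only on $Z$ and the family. For a sliding gate, this holds after a translation by a multiple of $m_*$.

In particular, for each $j$ there is a high bounce with $E_j\le\epsilon$ and both ends within $D_1$ of the origin. We call it a *model bounce*.

*Connecting.* Suppose that $p,p'$ have height at least $Z$, that $v\in\mathbb S_h$, and that $|p'-p-\ell v|\le2D_1$. For $0\le t\le\ell$, put

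$$q(t)=p+\frac t\ell(p'-p)+2\log\big(1+e^{-Z/2}\min\{t,\ell-t\}\big)\,\hat z.$$

This *connector* stays at height at least $Z$. Direct integration gives

$$\int_0^\ell\big(\tfrac12|\dot q-v|^2-U\big)\,dt\le\frac{4D_1^2}{\ell}+12e^{-Z/2}\le\epsilon\tag{A.5}$$

when $\ell$ is large. We choose $N$ so that this holds for $\ell\ge N/k$. Attaching a connector with the appropriate velocity to an end of a high bounce gives a high bounce, and increases its excess by at most $\epsilon$.

For large $L$, define the endpoints

$$p^-=m_1-Lv_0+Z\hat z,\qquad p^+=m_r+Lv_r+Z\hat z.$$

A *chain* is an $H^1$ path from $p^-$ to $p^+$, together with times

$$\tau_0<t_1<\tau_1<\dots<t_r<\tau_r,\qquad t_1=0,$$

such that, for each $j$, the path $q(t_j+\cdot)-m_j$ on $[\tau_{j-1}-t_j,\tau_j-t_j]$ is a high bounce with $E_j\le\eta_j$. Chains exist: place the model bounces at their sites and join them by connectors, which gives $E_j\le3\epsilon$.

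The boundary terms in (A.3) telescope. Therefore

$$\mathcal S=\int_{\tau_0}^{\tau_r}\big(\tfrac12|\dot q|^2-U+h\big)\,dt=\sum_{j=1}^rE_j+\text{constant},\tag{A.6}$$

where the constant does not depend on the chain.

Put $\ell_j=t_{j+1}-t_j$. The bounds on $T$ give

$$|q(t_{j+1})-q(t_j)-\ell_jv_j|\le C\ell_j^{1/2}.$$

If both gates are pinned, then $q(t_{j+1})-q(t_j)-n_j$ is bounded. If one is sliding, the horizontal component of this vector normal to the mirror is bounded, and the same component of $v_j$ is bounded away from zero. Since $n_j=(|n_j|/k)v_j$, in both cases we get

$$\big|\ell_j-|n_j|/k\big|+\big|q(t_{j+1})-q(t_j)-n_j\big|\le C|n_j|^{1/2}.\tag{A.7}$$

In the same way, $t_1-\tau_0$ and $\tau_r-t_r$ equal $L+O(L^{1/2})$.

Thus, for a fixed itinerary and fixed $L$, the times of all chains are bounded and their paths are bounded in $H^1$. Under weak $H^1$ convergence together with convergence of the times, conditions (A.1), the equations $\Phi_1=\Phi_2=0$ and the height conditions pass to the limit. Each $E_j$ is lower semicontinuous. Hence $\mathcal S$ attains its minimum on the set of chains.

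### A.3. A minimizing chain is a solution

**Lemma A.2.** *A minimizing chain satisfies $E_j\le7\epsilon$ for all $j$.*

*Proof.* Consider the block of indices formed by $j$ and those of its neighbours whose gates are sliding. It has at most three elements. No two sliding gates are consecutive, so any index adjacent to the block has a pinned gate.

Trim these adjacent bounces on the side facing the block. Replace the bounces of the block by model bounces. Rejoin the path with at most four connectors, using $p^\pm$ if the block reaches an end of the itinerary. Attach every connector to a bounce of the block.

Each new bounce has excess at most $3\epsilon$, and no other excess has increased. So, after a shift of time, the result is a chain. The total excess of its block is at most $3\epsilon+4\epsilon$. By minimality and (A.6), the original block also had total excess at most $7\epsilon$. ∎

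We now move the division times so that all the inequality constraints are strict. Two consecutive bounces spend a time at most $Ce^Z$ in $\{z\le Z\}$. By (A.7), after increasing $N$ we can therefore choose, for $1\le j<r$,

$$\tau_j'\in(t_j+R_j+1,\ t_{j+1}-R_{j+1}-1)\qquad\text{with}\qquad z(\tau_j')>Z.$$

Replacing $\tau_j$ by $\tau_j'$ transfers a nonnegative amount of action from one bounce to its neighbour. This amount is at most the excess of the shortened bounce, because what remains of it is still a high bounce. After all these replacements,

$$E_j\le21\epsilon<\eta_j.$$

The path is unchanged, so we still have a minimizing chain. Its bounces are regular, and all its inequality constraints are strict, apart from the heights of the fixed endpoints.

Let $\varphi$ be any smooth variation with compact support in $(\tau_0,\tau_r)$, and put $\psi_j(t)=\chi_j(t-t_j)\hat z$. The supports of the $\psi_j$ are disjoint. By regularity and the implicit function theorem, there are $C^1$ functions $s_j(\theta)$ and $u_j(\theta)$, vanishing at $\theta=0$, such that the path

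$$q+\theta\varphi+\sum_ju_j(\theta)\,\psi_j,$$

with marked times $t_j+s_j(\theta)$, satisfies all the equations $\Phi_1=\Phi_2=0$. For small $\theta$, it is a chain up to a shift of time. The action $\mathcal S$ does not depend on the marked times, and $d\mathcal S[\psi_j]=0$ is exactly the constraint $\Phi_1=0$. Minimality therefore gives

$$0=d\mathcal S[\varphi]+\sum_ju_j'(0)\,d\mathcal S[\psi_j]=d\mathcal S[\varphi].$$

Thus $q$ is a solution.

Finally, rescale time linearly on $[t_r+R_r+1,\tau_r]$. For factors close to $1$ this again gives chains. Differentiating $\mathcal S$ with respect to the factor gives $\int(h-H)\,dt=0$ over this interval. Hence $H=h$.

### A.4. End of the proof

The solutions just constructed satisfy (A.1) and (A.7), with constants independent of $r$ and $L$. These imply properties (1) and (2) of Theorem 3.1 on their intervals of definition. In particular, each bounce goes below $z_0$, since

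$$\min z\le\log\max g+\rho<z_0.$$

For a finite itinerary, let $L\to\infty$. For an infinite one, also exhaust it by finite itineraries that begin and end at pinned gates, using the adjacent $v_j$ as incoming and outgoing velocities.

Fix an index $j_*$ with a pinned gate, and shift time so that $t_{j_*}=0$. The position and velocity at time zero are bounded. By (A.7), so is each $t_j$. A diagonal subsequence therefore converges to a complete solution of energy $h$ that satisfies (1) and (2).

Suppose that the itinerary has a last index $r$. Apply Lemma 2.1(3) to the approximating solutions on $[t_r+S_r,\tau_r]$. The chord of this flight is $Lv_r+O(1)$. In the limit we obtain

$$\dot q(t)=v_r+O\big((t-t_r)^{-1}\big)\qquad\text{as }t\to\infty.$$

The incoming velocity is treated in the same way. This proves (3) and completes the proof of Theorem 3.1. ∎

## References

[Arn64] V. I. Arnold. Instability of dynamical systems with several degrees of freedom. *Soviet Math. Dokl.* 5 (1964).

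[BC08] P. Bernard and G. Contreras. A generic property of families of Lagrangian systems. *Ann. of Math.* 167 (2008).

[Bes96] U. Bessi. An approach to Arnold's diffusion through the calculus of variations. *Nonlinear Anal.* 26 (1996).

[BFM24] F. Borondo, E. Fontich and P. Martín. Chaotic scattering of He atoms off a Cu surface with corrugated Morse potential. arXiv:2401.05795.

[CY04] C.-Q. Cheng and J. Yan. Existence of diffusion orbits in a priori unstable Hamiltonian systems. *J. Differential Geom.* 67 (2004).

[CZR91] V. Coti Zelati and P. H. Rabinowitz. Homoclinic orbits for second order Hamiltonian systems possessing superquadratic potentials. *J. Amer. Math. Soc.* 4 (1991).

[DKRS19] A. Delshams, V. Kaloshin, A. de la Rosa and T. M. Seara. Global instability in the restricted planar elliptic three body problem. *Comm. Math. Phys.* 366 (2019).

[GBJ19] F. Gonzalez Montoya, F. Borondo and C. Jung. Atom scattering off a vibrating surface: an example of chaotic scattering with three degrees of freedom. arXiv:1912.05597.

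[GBM97] R. Guantes, F. Borondo and S. Miret-Artés. Periodic orbits and the homoclinic tangle in atom-surface chaotic scattering. *Phys. Rev. E* 56 (1997).

[GPS23] M. Guardia, J. Paradela and T. M. Seara. A degenerate Arnold diffusion mechanism in the restricted 3-body problem. Preprint, 2023.

[HSY92] B. R. Hunt, T. Sauer and J. A. Yorke. Prevalence: a translation-invariant "almost every" on infinite-dimensional spaces. *Bull. Amer. Math. Soc.* 27 (1992).

[Man96] R. Mañé. Generic properties and problems of minimizing measures of Lagrangian systems. *Nonlinearity* 9 (1996).

[Mat93] J. N. Mather. Variational construction of connecting orbits. *Ann. Inst. Fourier* 43 (1993).

[Mos73] J. Moser. *Stable and Random Motions in Dynamical Systems.* Princeton University Press, 1973.

[Neh61] Z. Nehari. Characteristic values associated with a class of non-linear second-order differential equations. *Acta Math.* 105 (1961).

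[PT22] J. Paradela and S. Terracini. Oscillatory motions in the restricted 3-body problem: a functional analytic approach. arXiv:2212.05684.

[Ser92] É. Séré. Existence of infinitely many homoclinic orbits in Hamiltonian systems. *Math. Z.* 209 (1992).
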